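\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Sharp Estimates for the Symmetric Minimal Surface Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We study non-negative solutions of the Symmetric Minimal Surface Equation (SME)
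\begin{equation}\label{sme}
\dv\Bigl(\frac{Du}{\sqrt{1+|Du|^2}}\Bigr)=\frac{m-1}{u\sqrt{1+|Du|^2}}
\end{equation}
in an open set $\Omega\subset\R^n$, $n\ge2$. For integer $m$, the equation says that $\{(x,\xi):|\xi|=u(x)\}$ is a minimal hypersurface in $\R^{n+m}$, and singularities of this hypersurface arise at zeros of $u$. Here $m$ may be any real number greater than $1$. The equation is preserved by translations in $x$ and by the rescalings $u\mapsto\lambda u(\cdot/\lambda)$.

\begin{definition}
A \emph{partial solution} in $\Omega$ is a continuous function $u\ge0$ which is $C^2$ and satisfies \eqref{sme} on $\{u>0\}$. It is a \emph{generalized solution} if $\{u>0\}$ is dense in $\Omega$. In that case we write $\sing u=\{u=0\}$.
\end{definition}

The basic generalized solution with a zero is $\sqrt{m-1}\,|(x_1,x_2)|$. There is also a radial solution on $\{|x|>1\}$ which meets height zero with infinite slope \cite[\S4]{FS}. Its extension by zero is a partial solution which is not Lipschitz.

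Positive solutions were investigated by Dierkes and Huisken \cite{DH90}, and Tennst\"adt \cite{Ten17} proved $C^{0,1/2}$ estimates for partial solutions. The closest work to ours is that of Fouladgar and Simon \cite{FS}. They take $m\ge2$ to be an integer and consider locally uniform limits of positive solutions, which are generalized solutions by \cite[\S2]{FS}. Their main regularity theorems (\cite[Theorems 8.1 and 9.1]{FS}) show that such a limit is locally Lipschitz, with $\dim\sing u\le n-2$. The gradient bound is obtained by contradiction, and its dependence on the height of $u$ is left undetermined. The SME has also been used to construct singular minimal hypersurfaces \cite{Sim23,HS26}.

Our main result (Theorem \ref{main}) is that the estimate of Bombieri, De Giorgi and Miranda \cite{BDM69} for the minimal surface equation holds unchanged for the SME, however small $u$ may be. If $u$ is a generalized solution in $B_\rho(y)$, with supremum $M$ and $u(y)>0$, then
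\begin{equation}\label{intro1}
|Du(y)|\le C\exp\Bigl(C\,\frac{M-u(y)}{\rho}\Bigr),\qquad C=C(n,m).
\end{equation}
Close to the singular set the bound becomes universal:
\begin{equation}\label{intro2}
|Du(y)|\le K_0(n,m)\qquad\text{if }u(y)\le\rho\,e^{-CM/\rho}.
\end{equation}
No approximation by positive solutions is assumed. The exponential dependence in \eqref{intro1} is optimal for every $n\ge2$ and $m>1$ (Theorem \ref{sharp}). So is the hypothesis: on a connected domain, a non-zero partial solution is locally Lipschitz if and only if it is a generalized solution (Corollary \ref{iff}).

In \S\ref{sec:size} we strengthen the dimension bound to
\[
\HH^{n-2}(\sing u\cap B_{\rho/2}(y))\le e^{CM/\rho}\rho^{n-2},\qquad
|\{u\le r\}\cap B_{\rho/2}(y)|\le e^{CM/\rho}\rho^{n-2}r^2 .
\]
It follows that $D^2u$ is locally in weak $L^2$. The basic example shows that the exponent $2$ cannot be raised. In \S\ref{sec:entire} we prove that \emph{for $m>2$ and $n\le7$, every entire generalized solution satisfies $|Du|\le K_0$}. No growth condition is needed, and the statement is false for $m\le2$. Dierkes and Tennst\"adt \cite{DT18} had shown that no entire solution grows sublinearly. We do not know whether the restriction $n\le7$ is necessary. Nor do we prove that the exponentials in \eqref{intro2} and in the measure bounds are optimal.

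The obstacle to a gradient bound is the formation of two nearly vertical sheets very close together. As in \cite{Sim87,Il96,FS}, their separation produces a positive Jacobi field on a limit hypersurface. We use this field to show that two close sheets at one height force two relatively closer sheets at a greater height. This resembles the use of the expanding hole theorem in White's work on mean convex flows \cite{Whi00}. Iterating up to height comparable to $\rho$, where the classical estimate applies, we find that such sheets cannot occur below height $\rho e^{-CM/\rho}$. This gives \eqref{intro2}, and \eqref{intro1} follows.

\section{Volume Bounds}

Put $\alpha=m-1>0$. Unless otherwise stated, constants $C,c>0$ depend only on $n$ and $m$. Points of $\Hp=\R^n\times(0,\infty)$ are written $X=(x,t)$, and $e=(0,1)$. We identify $y\in\R^n$ with $(y,0)$. Balls in $\R^n$ are denoted $B_r(y)$, and balls in $\R^{n+1}$ are denoted $\BB_r(p)$.

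For a partial solution $u$, let $G=\{(x,u(x)):u(x)>0\}$. This is a smooth properly embedded hypersurface of $\Omega\times(0,\infty)$. Let $v=\sqrt{1+|Du|^2}$ and $\nu=(-Du,1)/v$, and let $A,\nabla,\Delta$ be the second fundamental form, gradient and Laplacian of $G$. Integrals over hypersurfaces are taken with respect to $\HH^n$. The SME says that $G$ is stationary for $\int t^\alpha$:
\begin{equation}\label{fv}
\int_G\bigl(\dv_GY+\alpha Y_{n+1}/t\bigr)t^\alpha=0,\qquad Y\in C_c^1(\Omega\times(0,\infty);\R^{n+1}).
\end{equation}
The Jacobi operator of this functional is $L+q$, where
\[
L=\Delta+\alpha t^{-1}\nabla t\cdot\nabla,\qquad q=|A|^2+\alpha\nu_{n+1}^2/t^2 .
\]
The mean curvature is $H=\alpha\nu_{n+1}/t$. From $\Delta X=H\nu$ and $\Delta\nu_{n+1}+|A|^2\nu_{n+1}=-\nabla t\cdot\nabla H$ we get
\begin{gather}
Lx_i=0,\qquad Lt=\alpha/t,\qquad L|x|^2\le2n,\qquad L|X|^2=2(n+\alpha),\label{coord}\\
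(L+q)\nu_{n+1}=\alpha\nu_{n+1}/t^2,\label{jac}\\
Lf+2t^{-1}\nabla t\cdot\nabla f=-qf\le0\qquad\text{for }f=\nu_{n+1}/t.\label{feq}
\end{gather}

\begin{lemma}\label{vol}
Let $u$ be a partial solution in $\Omega\supset B_{2r}(y)$, and let $a\ge0$, $\ell>0$. Then
\begin{enumerate}
\item[(i)] $\int_{G\cap\{a<t<a+\ell\}}\zeta|\nabla t|^2\le\ell\int|D\zeta|\,dx$ for $0\le\zeta\in C^1_c(\Omega)$;
\item[(ii)] $\HH^n\bigl(G\cap(B_r(y)\times(a,a+\ell))\bigr)\le C(r+\ell)r^{n-1}$;
\item[(iii)] $\HH^n\bigl(G\cap(B_r(y)\times(0,\ell))\bigr)\le C\ell r^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a>0$, test \eqref{sme} with $\zeta\min\{(u-a)_+,\ell\}$. This gives
\[
\int_{\{a<u<a+\ell\}}\zeta\Bigl(\frac{|Du|^2}{v}+\frac{\alpha(u-a)}{uv}\Bigr)dx\le\ell\int|D\zeta|\,dx,
\]
and Fatou's lemma extends the inequality to $a=0$. This contains (i). Since $v=|Du|^2/v+1/v$, a standard cut-off $\zeta$ gives (ii) and (iii).
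\end{proof}

\begin{lemma}\label{nondeg}
If $u$ is a partial solution in $B_r(y)$ and $y\in\overline{\{u>0\}}$, then $\sup_{B_r(y)}u\ge\sqrt{\alpha/n}\,r$.
\end{lemma}

\begin{proof}
We may assume $u(y)>0$. For $0<\kappa<\alpha/n$, \eqref{coord} gives $L(t^2-\kappa|x-y|^2)>0$. So for $r'<r$, the positive maximum of $u^2-\kappa|x-y|^2$ over $\overline B_{r'}(y)$ is attained on the boundary.
\end{proof}

For $\overline B_s(y)\subset\Omega$, define
\[
\Theta(y,s)=s^{-n-\alpha}\int_G\bigl(1-|X-y|^2/s^2\bigr)_+\,t^\alpha .
\]
We have $\Theta\le C$ if $B_{2s}(y)\subset\Omega$. Take $Y=(1-|X-y|^2/s^2)_+(X-y)$ in \eqref{fv}. This is allowed because, by Lemma \ref{vol}(iii), cutting $Y$ off at height $\eps$ produces an error $O(\eps^\alpha)$. The result is the monotonicity formula
\begin{equation}\label{mono}
\partial_s\Theta(y,s)=2s^{-n-\alpha-3}\int_{G\cap\BB_s(y)}\bigl((X-y)\cdot\nu\bigr)^2t^\alpha .
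\end{equation}

\section{Compactness and Regularity Results}\label{sec:cpt}

We use the following form of the theorem of Schoen and Simon \cite{SS81}. Suppose that a sequence of smooth, two-sided, properly embedded, stable minimal hypersurfaces in a Riemannian $(d+1)$-manifold has locally bounded area. Then a subsequence converges to a stationary integral varifold whose singular set has Hausdorff dimension at most $d-7$, and is empty if $d\le6$. Near each regular point the convergence is smooth, with finitely many sheets.

Since $\nu_{n+1}>0$, \eqref{jac} implies
\[
\int_G q\zeta^2t^\alpha\le\int_G\bigl(|\nabla\zeta|^2+\alpha t^{-2}\zeta^2\bigr)t^\alpha,\qquad\zeta\in C_c^1(G).
\]
Give $\Hp\times\R$ the metric $t^{2\alpha/(n+1)}(|dX|^2+ds^2)$. Then $G\times\R$ is minimal. It is stable in $\{t>a,\ |s|<a/\sqrt\alpha\}$ for every $a>0$, since the first Dirichlet eigenvalue of the $s$-interval exceeds $\alpha/a^2$. We may therefore apply the theorem to $G\times\R$, with $d=n+1$.

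Let $u_j$ be partial solutions in $\Omega_j\supset B_{R_j}(0)$, $R_j\to\infty$, with graphs $G_j$. We conclude that a subsequence of the $G_j$ converges to an integral varifold $V$ in $\Hp$ with
\begin{equation}\label{dimsing}
\dim\sing V\le n-7\qquad(\sing V=\emptyset\text{ if }n\le6).
\end{equation}
We call any such $V$ a \emph{limit}. The supports converge locally in Hausdorff distance. If the curvatures of the $G_j$ are bounded near $p\in\spt V$, then $p\in\reg V$, by the area bound and the strong maximum principle.

Each component $\Sigma$ of $\reg V$ is two-sided, because it is closed in the simply connected set $\Hp\setminus\sing V$. Over a compact connected part of $\Sigma$, the nearby part of $G_j$ consists for large $j$ of ordered normal graphs $g_j^1<\dots<g_j^Q$, tending smoothly to zero. Here $Q$ is the multiplicity of $\Sigma$. By \eqref{dimsing} and the area bounds, $\sing V$ can be cut off locally by functions $\chi_i\to1$ with $\int_\Sigma|\nabla\chi_i|^2\to0$. In particular, \eqref{fv} holds on each $\Sigma$ separately.

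Lemma \ref{vol} and \eqref{mono} pass to limits. Call $V$ \emph{conical} if $X\cdot\nu=0$ on $\reg V$. By \eqref{mono} and a diagonal argument, any subsequential limit of $\lambda^{-1}(V-y)$, with $y\in\R^n$ and $\lambda\to0$ or $\lambda\to\infty$, is a conical limit. The same holds for blow-ups of a single graph at $y$, and for blow-downs of an entire graph.

\begin{lemma}\label{mvi}
Let $\Sigma$ be a component of $\reg V$, or the graph of a partial solution. Let $p=(x,t_0)\in\Sigma$ and $0<r\le t_0/2$; in the second case assume $B_{2r}(x)\subset\Omega$. Let $b$ be a vector field with $|b|\le(\alpha+2)/t$.
\begin{enumerate}
\item[(i)] If $z\ge0$ is bounded and locally Lipschitz, and $\Delta z+b\cdot\nabla z\ge0$ weakly on $\Sigma\cap\BB_r(p)$, then $z(p)\le Cr^{-n}\int_{\Sigma\cap\BB_r(p)}z$.
\item[(ii)] If $h>0$ is smooth with $\Delta h+b\cdot\nabla h\le0$, and $r=t_0/2$, then
\[
\HH^n\bigl(\Sigma\cap\BB_r(p)\cap\{h<2h(p)\}\bigr)\ge3c_1t_0^n,\qquad c_1=c_1(n,m)>0.
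\]
\end{enumerate}
\end{lemma}

\begin{proof}
In $\BB_r(p)$ we have $|H|+|b|\le C/r$. So (i) is the usual mean value inequality, obtained by Moser iteration from the Sobolev inequality of \cite{MS73}. The cut-offs $\chi_i$ remove the singular set. For (ii), apply (i) to $z=(2-h/h(p))_+$.
\end{proof}

\begin{lemma}\label{vert}
Let $\Sigma$ be a component of $\reg V$. Suppose that $\nu_{n+1}$ vanishes at some point of $\Sigma$, or that $\Sigma$ has multiplicity at least $2$. Then $\nu_{n+1}\equiv0$ on $\Sigma$, and $\overline\Sigma\cap\Hp=\Gamma\times(0,\infty)$ for a closed set $\Gamma\subset\R^n$ containing a smooth $(n-1)$-dimensional disc.
\end{lemma}

\begin{proof}
With a suitable orientation, $\nu_{n+1}$ is locally a limit of positive solutions of \eqref{jac}. It is therefore either positive or identically zero. If it is positive there is only one sheet, since a vertical line meets $G_j$ at most once.

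Thus $\nu_{n+1}\equiv0$, and locally $\Sigma$ is the product of a disc and a vertical interval. A vertical ray which avoids $\sing V$ meets $\Sigma$ in a set which is open and closed in the ray. The projection of $\sing V$ to $\R^n$ is $\HH^{n-1}$-null, so the complete rays contained in $\Sigma$ are dense in $\Sigma$.
\end{proof}

\begin{lemma}\label{cone}
Let $V$ be a conical limit, and let $P=\{x_1=0\}\cap\Hp$.
\begin{enumerate}
\item[(i)] No component of $\reg V$ lies in $\{x_1>0\}$.
\item[(ii)] Suppose that $P\subset\spt V$ and that the $u_j$ are generalized solutions. Then $V$ is $P$ with multiplicity $2$. In any fixed compact subset of $\Hp$, for large $j$, the set $\{t>u_j(x)\}$ is the region between the two sheets of $G_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $Y=(R^2-|X|^2)_+e_1$ in \eqref{fv} on a component $\Sigma$. Since $X\cdot\nu=0$, we get $\int_{\Sigma\cap\BB_R(0)}x_1t^\alpha=0$ for every $R$. This proves (i).

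In (ii), a component which meets $P$ is contained in $P$, and (i) excludes all others. So $V$ is $P$ with some multiplicity $Q$. A compact connected subset of $\Hp\setminus P$ eventually lies entirely above or entirely below $G_j$. We may enlarge it to contain $\overline B_1(\pm2e_1)\times\{\eps\}$, with $\eps<\sqrt{\alpha/n}$. Lemma \ref{nondeg} then shows that it lies below. This applies on both sides of $P$, so $Q$ is even.

Finally, Lemma \ref{vol}(i) gives $Q\int_{\{x_1=0\}}\zeta\,d\HH^{n-1}\le\int|D\zeta|\,dx$. Letting $\zeta$ approximate the indicator function of a thin slab over a disc, we obtain $Q\le2$.
\end{proof}

\section{A Preliminary Gradient Bound}

The following estimate has the right dependence on the height, but degenerates as $u\to0$. Its proof combines Trudinger's integral argument \cite{Tru72} with a maximum principle of the kind used in \cite{KS89} and \cite[\S3]{FS}.

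\begin{lemma}\label{prelim}
Let $u$ be a partial solution in $B_1(0)$ with $u(0)>0$, and let $\omega=\sup u-u(0)<\infty$. With $N=32n+1$,
\[
\min\{1,u(0)\}^N\,v(0)\le e^{C(1+\omega)}.
\]
\end{lemma}

\begin{proof}
First suppose $u(0)\ge1$. Rescale so that the domain is $B_4(0)$ and $a=u(0)\ge4$. Put $p=(0,a)$ and $w=\log v$. By \eqref{feq}, Lemma \ref{mvi}(i) applies in $\BB_1(p)$ to $z=\log(2vt/a)$. Hence
\[
w(0)\le C+C\int_{G\cap\BB_1(p)}w .
\]
By Lemma \ref{vol}(ii), $G\cap(B_2(0)\times(a-2,\infty))$ has area at most $C(1+\omega)$. On this set \eqref{jac} gives $\Delta w\ge\frac12|\nabla w|^2-C$. Multiplying by the square of a cut-off and integrating, we find
\[
\int_U(1+|\nabla w|^2)\le C(1+\omega),\qquad U=G\cap\bigl(B_{3/2}(0)\times(a-1,\infty)\bigr).
\]
Now test $\dv(Du/v)\ge0$ with $\zeta w\min\{(u-a+1)_+,2\}$, where $\zeta$ cuts off between $B_1(0)$ and $B_{3/2}(0)$. Since $0\le w\le v$ and $|Dw|\le v|\nabla w|$,
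\[
\int_{G\cap\BB_1(p)}w\le C+\int_{\{|u-a|<1\}}\zeta w\frac{|Du|^2}{v}\,dx\le C+C\int_U(1+|\nabla w|)\le C(1+\omega).
\]
This settles the first case.

Next suppose $u(0)<1$. For $0<\eps<u(0)$, put $\psi=t-\eps-4|x|^2$ and maximize $\psi^Nv$ over the compact set $G\cap\{\psi\ge0,\ t\le1\}$. On this set $|x|\le\frac12$. If the maximum occurs at height $1$, the first case gives $v\le e^{C(1+\omega)}$ there. Otherwise it is an interior maximum, at which \eqref{jac} and \eqref{coord} give
\[
\frac{\alpha}{t^2}\ge\frac{L\nu_{n+1}}{\nu_{n+1}}\ge\frac{L\psi^N}{\psi^N}
\ge N(N-1)\frac{|\nabla\psi|^2}{\psi^2}+\frac{N\alpha}{t\psi}-\frac{8nN}{\psi}.
\]
Since $0<\psi<t\le1$, this forces $|\nabla\psi|\le\frac12$. Differentiating in the direction of steepest ascent gives $|\nabla\psi|\ge(|Du|-4)/v\ge(v-5)/v$. So $v\le10$ at the maximum. In either event $(u(0)-\eps)^Nv(0)\le e^{C(1+\omega)}$, and we let $\eps\to0$.
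\end{proof}

\section{Separation of Sheets}

For $p\in G$ let
\[
\tau(p)=\inf\{|s|:s\ne0,\ p+s\nu(p)\in G\}\in(0,\infty].
\]
We say that $p$ is \emph{$\sigma$-regular} if $|A|\le1/(\sigma t(p))$ on $G\cap\BB_{\sigma t(p)}(p)$. Both this condition and the ratio $\tau/t$ are scale invariant.

\begin{lemma}\label{sigma}
There is $\sigma=\sigma(n,m)\in(0,\frac18)$ with the following property. For any partial solution in $\Omega\supset B_{1/\sigma}(0)$, the points of $G\cap\BB_{3/4}(e)$ which are not $\sigma$-regular have $\HH^n$-measure less than $c_1$, the constant of Lemma \ref{mvi}.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $G_j\to V$ with $\sigma_j\to0$. The compact set $\sing V\cap\overline\BB_{3/4}(e)$ has an open neighbourhood $U$ with $\|V\|(\overline U)<c_1$. The curvatures of the $G_j$ are uniformly bounded near $\overline\BB_{3/4}(e)\setminus U$. So for large $j$ all the exceptional points lie in $U$, while $\HH^n(G_j\cap U)<c_1$. This is a contradiction.
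\end{proof}

We fix this $\sigma$. The next lemma is the central step of the paper.

\begin{lemma}\label{key}
Let $\max\{0,1-\alpha\}<\gamma<1$. Suppose that $G_j\to V$, that $p_j\in G_j$ converge to $p\in\reg V$, and that $\tau(p_j)\to0$. Then, along a subsequence, there is a bounded sequence of $\sigma$-regular points $p_j'\in G_j$ with
\begin{equation}\label{step}
t(p_j')\ge2t(p_j),\qquad \frac{\tau(p_j')}{t(p_j')^\gamma}\le\frac{\tau(p_j)}{t(p_j)^\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Rescale so that $t(p)=1$, and let $\Sigma$ be the component of $\reg V$ containing $p$. After passing to a subsequence, $\tau(p_j)$ is realized between two consecutive sheets $g_j^i<g_j^{i+1}$, with $i$ fixed. The difference $h_j=g_j^{i+1}-g_j^i$ solves a linear equation whose coefficients converge to those of $L+q$. By the Harnack inequality, a subsequence of $h_j/h_j(p)$ converges locally smoothly on $\Sigma$ to a function $h$ with
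\[
h>0,\qquad h(p)=1,\qquad Lh=-qh\le0.
\]
The slopes of the sheets tend to zero, so $\tau(p_j)=(1+o(1))h_j(p)$. Likewise, if $X$ lies on the $i$th sheet over a point $Y$ of a fixed compact subset of $\Sigma$, then
\begin{equation}\label{taucomp}
\tau(X)\le(h(Y)+o(1))\,\tau(p_j).
\end{equation}

Choose $\gamma'$ with $\max\{0,1-\alpha\}<\gamma'<\gamma$. By \eqref{coord},
\[
Lt^{\gamma'}=\gamma't^{\gamma'-2}\bigl(\alpha-(1-\gamma')|\nabla t|^2\bigr)\ge0.
\]
So $z=(3t^{\gamma'}-1-h)_+$ satisfies $Lz\ge0$ weakly on $\Sigma$, and $z(p)=1$.

We claim that $t$ is unbounded on $\{z>0\}$. If not, $z$ is bounded and supported in a slab $3^{-1/\gamma'}\le t\le T$. Let $\zeta$ be Lipschitz with compact support in $\Sigma$, and let $\phi=z\zeta$. From $Lt=\alpha/t$ and $Lz\ge0$, respectively,
\[
\frac\alpha T\int_\Sigma\phi^2t^\alpha\le2\int_\Sigma|\phi||\nabla\phi|t^\alpha,\qquad
\int_\Sigma|\nabla\phi|^2t^\alpha\le\int_\Sigma z^2|\nabla\zeta|^2t^\alpha .
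\]
Therefore
\[
\int_\Sigma z^2\zeta^2t^\alpha\le(2T/\alpha)^2\int_\Sigma z^2|\nabla\zeta|^2t^\alpha .
\]
The cut-offs $\chi_i$ and the polynomial area growth allow us to take $\zeta=e^{-\alpha|x|/(4T)}$. Then the right side is at most a quarter of the left. So $z\equiv0$, a contradiction.

We can thus choose $p^*\in\Sigma$, of height $T$, with
\[
h(p^*)<3T^{\gamma'},\qquad T\ge16,\qquad 7T^{\gamma'}\le(T/8)^\gamma .
\]
By Lemma \ref{mvi}(ii), there is a compact set $F\subset\Sigma\cap\BB_{T/2}(p^*)$, of measure at least $2c_1T^n$, on which $h<6T^{\gamma'}$. For large $j$, the part of the $i$th sheet over $F$ lies in $\BB_{3T/4}(p^*)$ and has measure greater than $c_1T^n$. By Lemma \ref{sigma}, rescaled, it contains a $\sigma$-regular point $p_j'$. We have $t(p_j')\ge T/4$, and \eqref{taucomp} gives $\tau(p_j')\le7T^{\gamma'}\tau(p_j)$. Since $t(p_j)\to1$, \eqref{step} follows.
\end{proof}

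\begin{corollary}\label{chain}
For each $\gamma$ as in Lemma \ref{key} there is $T=T(n,m,\gamma)\ge2$ with the following property. Call $p\in G$ \emph{$\gamma$-thin} if it is $\sigma$-regular and $\tau(p)\le t(p)/T$. If $p=(x,t)$ is $\gamma$-thin and $B_{Tt}(x)\subset\Omega$, then there is a $\gamma$-thin point $p'=(x',t')$ with
\[
|p'-p|\le Tt,\qquad t'\ge2t,\qquad\tau(p')\le(t'/t)^\gamma\tau(p).
\]
\end{corollary}

\begin{proof}
It suffices to find a $\sigma$-regular $p'$ satisfying the three inequalities, since such a point is $\gamma$-thin. If this fails for every $T=j$, normalize the counterexamples so that $p_j=e$, and pass to a limit $V$. By $\sigma$-regularity $e\in\reg V$, and Lemma \ref{key} gives a contradiction.
\end{proof}

From now on, \emph{thin} means $\gamma$-thin with $\gamma=1/m$. This value is admissible, since $1-\alpha<1/(1+\alpha)<1$.

\begin{lemma}\label{nothin}
Let $u\le M$ be a partial solution in $B_1(0)$. Every thin point $(x_0,t_0)$ with $|x_0|<\frac12$ has $t_0\ge e^{-C(1+M)}$.
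\end{lemma}

\begin{proof}
Let $\gamma=1/m$ and $c_2=1/(100T)$. We may assume $t_0\le c_2$. Starting from $p_0=(x_0,t_0)$, apply Corollary \ref{chain} repeatedly for as long as the height is at most $c_2$. The heights at least double at each step, so the total horizontal displacement is at most $2Tc_2=1/50$. Hence each application is legitimate. We arrive at a $\sigma$-regular point $p=(x,t)$ with $|x|<0.52$, $c_2<t\le1/50$ and
\[
\tau(p)\le(t/t_0)^\gamma\tau(p_0)\le t_0^{1-\gamma}.
\]

By Lemma \ref{prelim}, applied in balls of radius $\frac14$, we have $v\le K=e^{C(1+M)}$ on $G\cap\BB_{\sigma t}(p)$. So the graph over $B_{\sigma t/K}(x)$ stays in this ball, and there $|D^2u|\le v^3|A|\le K^3/(\sigma t)$. Write $\nu(p)=(\nu',\nu_{n+1})$ and $\phi(s)=t+s\nu_{n+1}-u(x+s\nu')$. Then
\[
\phi(0)=0,\qquad\phi'(0)=v(x)\ge1,\qquad|\phi''(s)|\le K^3/(\sigma t)\quad\text{for }|s|<\sigma t/K.
\]
Thus $\phi(s)\ne0$ for $0<|s|<\sigma t/K^3$. It follows that $t_0^{1-\gamma}\ge\tau(p)\ge\sigma c_2K^{-3}$.
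\end{proof}

\section{Gradient Estimates}

\begin{theorem}\label{main}
For $n\ge2$ and real $m>1$ there are constants $C$ and $K_0$, depending only on $n$ and $m$, such that the following holds. Let $u$ be a generalized solution in $B_\rho(y)$ with $M=\sup u<\infty$. If $u(y)>0$, then
\begin{enumerate}
\item[(i)] $|Du(y)|\le C\exp\bigl(C(M-u(y))/\rho\bigr)$;
\item[(ii)] $|Du(y)|\le K_0$, provided $u(y)\le\rho\,e^{-CM/\rho}$.
\end{enumerate}
Whether or not $u(y)>0$, the Lipschitz constant of $u$ on $B_{\rho/2}(y)$ is at most $e^{CM/\rho}$.
\end{theorem}

By Lemma \ref{nondeg} we always have $M/\rho\ge\sqrt{\alpha/n}$. Multiplicative constants can therefore be absorbed into $e^{CM/\rho}$. The proof of the theorem rests on the following lemma.

\begin{lemma}\label{univ}
There are $R_0,K_0\ge1$, depending only on $n$ and $m$, with the following property. Let $u$ be a generalized solution in $\Omega\supset B_{R_0}(0)$ with $u(0)=1$. If $G\cap\BB_{R_0}(0)$ contains no thin point, then $|Du(0)|\le K_0$.
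\end{lemma}

\begin{proof}
Let $\mathcal V$ be the class of limits of graphs $G_j$ of generalized solutions which have no thin point in $\BB_{R_j}(0)$, where $R_j\to\infty$. By a diagonal argument, $\mathcal V$ is closed under horizontal translations, dilations and varifold convergence.

Every $V\in\mathcal V$ has multiplicity $1$. Indeed, at a regular point of higher multiplicity we could find $p_j\in G_j$ converging to it with $\tau(p_j)\to0$. Lemma \ref{key} would then produce a bounded sequence of thin points.

Next, $\nu_{n+1}\ne0$ everywhere on $\reg V$. Otherwise, by Lemma \ref{vert}, $\spt V$ contains $D\times(0,\infty)$ for a smooth $(n-1)$-disc $D\subset\R^n$. Blow up at an interior point of $D$. We obtain a conical element of $\mathcal V$ whose support contains a vertical half-hyperplane. By Lemma \ref{cone}(ii) it has multiplicity $2$, which we have just excluded.

If the lemma fails, there are $G_j\to V\in\mathcal V$ with $e\in G_j$ and $\nu^j_{n+1}(e)\to0$. By \eqref{feq} and Lemma \ref{mvi}(ii), $\nu^j_{n+1}\le3\nu^j_{n+1}(e)$ on a subset of $G_j\cap\BB_{1/2}(e)$ of measure at least $3c_1$. By varifold convergence, $V$ has vertical tangent planes on a set of positive measure. This contradicts the preceding paragraph.
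\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $y=0$ and $\rho=1$. By Lemma \ref{nothin} there is no thin point in $\BB_\eps(0)$, where $\eps=\frac12e^{-C(1+M)}$. If $u(0)\le\eps/R_0$, we rescale by $u(0)$ and apply Lemma \ref{univ}. This proves (ii).

If $u(0)\ge1$, then (i) is Lemma \ref{prelim}. If $\eps/R_0<u(0)<1$, that lemma gives
\[
v(0)\le(R_0/\eps)^Ne^{C(1+M)}\le e^{C'(1+M)},
\]
and $M\le1+(M-u(0))$. Together with (ii), this proves (i).

For the last assertion, apply (i) in balls of radius $\frac12$. A continuous non-negative function on a ball, with $|Du|\le K$ wherever it is positive, is $K$-Lipschitz.
\end{proof}

\begin{corollary}\label{iff}
Let $\Omega$ be connected, and let $u\not\equiv0$ be a partial solution in $\Omega$. Then $u$ is locally Lipschitz if and only if $\{u=0\}$ has empty interior.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}. For the other, suppose that $u$ is locally Lipschitz and that its zero set has an interior point. By connectedness, $u$ vanishes on some ball whose boundary contains a point $y\in\Omega\cap\overline{\{u>0\}}$. A blow-up of $G$ at $y$ is a conical limit, and it is non-zero by Lemma \ref{nondeg}. After a rotation, the Lipschitz bound confines its support to a set $\{0<t\le Kx_1\}$. This contradicts Lemma \ref{cone}(i).
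\end{proof}

For the minimal surface equation, the exponential dependence was shown to be sharp by Finn \cite{Fin63}. The same is true for the SME.

\begin{theorem}\label{sharp}
For every $n\ge2$ and $m>1$ there is $c>0$ such that, for all large $M$, some positive solution $u\le M$ of \eqref{sme} in $B_1(0)$ has $|Du(0)|\ge e^{cM}$.
\end{theorem}

\begin{proof}
It suffices to treat $n=2$. We construct the graph in the form $x_1=g(y,t)$, where $y=x_2$. Stationarity for $\int t^\alpha$ means
\[
\mathcal Lg:=g_{yy}+g_{tt}+\frac\alpha tg_t=\mathcal Q(g):=\frac{D^2g(Dg,Dg)}{1+|Dg|^2}.
\]
Let $\ell\ge\max\{16\alpha,4\}$ be large. For $t\in[\ell,3\ell]$ put $s=|t-2\ell|$ and $W=\cosh s$. Let $F$ solve $F''+\alpha F'/t=F$ with $F(2\ell)=0$ and $F'(2\ell)=1$. Since $(t^\alpha F')'=t^\alpha F$, we have $F'>0$. On either side of $2\ell$, the functions $S=F'+|F|$ and $r=|F|/F'$ satisfy
\[
\Bigl|\frac{d\log S}{ds}-1\Bigr|\le\frac\alpha\ell,\qquad\frac{dr}{ds}\le1+r-r^2 .
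\]
Hence $cW\le F'\le CW$ and $|F|\le2F'$. The function $g_0=F(t)\cos y$ satisfies $\mathcal Lg_0=0$.

Round off the ends of the rectangle $(-1,1)\times(\ell,3\ell)$, in a way independent of $\ell$, to obtain a smooth domain $D\supset(-1,1)\times(\ell+1,3\ell-1)$. Define
\[
\|\phi\|_k=\sup_{\xi\in D}W(\xi)^{-1}|\phi|_{C^{k,1/2}(D\cap B_1(\xi))}.
\]
Then $\|g_0\|_2\le C$. The function $\psi=W\cos(5y/4)$ is comparable to $W$ and satisfies $\mathcal L\psi\le-\psi/2$. By the maximum principle and Schauder estimates, the inverse of $\mathcal L$ with zero boundary values satisfies $\|\mathcal L^{-1}\phi\|_2\le C\|\phi\|_0$, uniformly in $\ell$.

Put $\eps=\kappa e^{-\ell}$, so that $\eps W\le\kappa$. Since $\mathcal Q$ is cubic, for small $\kappa$ the map
\[
\phi\longmapsto\eps^{-1}\mathcal L^{-1}\mathcal Q(\eps(g_0+\phi))
\]
is a contraction of $\{\|\phi\|_2\le1\}$ into $\{\|\phi\|_2\le C\kappa^2\}$. For a suitable $\kappa=\kappa(m)$, its fixed point gives a solution $g=\eps(g_0+\phi)$ with
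\[
c\eps W\le g_t\le C\eps W,\qquad|g(y,2\ell)|\le C\eps .
\]
Integrating in $t$, we see that for large $\ell$ the range of $g(y,\cdot)$ contains $[-2\rho_0,2\rho_0]$ for all $|y|<1$, where $\rho_0\in(0,1)$ is independent of $\ell$. Solving $x_1=g(x_2,u)$ for $u$ gives a solution $0<u<3\ell$ of \eqref{sme} in $B_{\rho_0}(x^0)$, where $x^0=(g(0,2\ell),0)$. Moreover $|Du(x^0)|\ge1/g_t(0,2\ell)\ge ce^\ell$. Translate, rescale by $\rho_0$, and take $M=3\ell/\rho_0$.
\end{proof}

\section{The Size of sing\,$u$}\label{sec:size}

\begin{theorem}\label{size}
Let $u$ be a generalized solution in $B_\rho(y)$ with $M=\sup u<\infty$. For $0<r\le\rho$, the set $\{u\le r\}\cap B_{\rho/2}(y)$ can be covered by $e^{CM/\rho}(\rho/r)^{n-2}$ balls of radius $r$. In particular,
\[
\HH^{n-2}(\sing u\cap B_{\rho/2}(y))\le e^{CM/\rho}\rho^{n-2},\qquad
|\{u\le r\}\cap B_{\rho/2}(y)|\le e^{CM/\rho}\rho^{n-2}r^2 .
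\]
Moreover $\sing u$ is countably $(n-2)$-rectifiable, $u^2\in C^{1,1}_{\rm loc}$, and $1/u$ and $D^2u$ are locally in weak $L^2$.
\end{theorem}

\begin{remark}
The method of this section is that of Naber and Valtorta \cite{NV17}. Wang and Zhang \cite{WZ24} applied it to the zero set of solutions of $\Delta u=u^{-p}$. For integer $m$ and the solutions considered in \cite{FS}, local finiteness of the measure could also be deduced from \cite{FS} and \cite{NV20}, but without the explicit constant.
\end{remark}

Until further notice, assume $k=n-2\ge1$. For a finite measure $\mu$ on $\R^n$ let
\[
\beta_\mu^2(y,\lambda)=\lambda^{-k-2}\inf_\Pi\int_{B_\lambda(y)}\dist^2(z,\Pi)\,d\mu(z),
\]
where the infimum is over affine $k$-planes. We use two known results.

\smallskip
\noindent(R1) \cite[Theorem 3.4]{NV17}; see also \cite{Mis18}. There are $\delta_*,C_*>0$, depending on $n$, with the following property. Let $B_{a_i}(y_i)$ be finitely many disjoint balls with $y_i\in B_R(x_0)$ and $a_i\le2R$, and let $\mu=\sum a_i^k\delta_{y_i}$. If
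\[
I_\mu(x,\lambda):=\int_{B_\lambda(x)}\int_0^\lambda\beta_\mu^2(y,\ell)\frac{d\ell}{\ell}\,d\mu(y)\le\delta_*\lambda^k
\quad\text{for all $x$ and all $\lambda\le4R$,}
\]
then $\sum a_i^k\le C_*R^k$.

\smallskip
\noindent(R2) \cite{AT15}. Let $\mu$ be the restriction of $\HH^k$ to a Borel set of finite $\HH^k$-measure. If $\int_0^1\beta_\mu^2(y,\ell)\,d\ell/\ell<\infty$ for $\mu$-almost every $y$, then the set is countably $k$-rectifiable.

\smallskip
Let $\mathcal S$ be the class of $K_0$-Lipschitz generalized solutions on balls. By elliptic estimates and Lemma \ref{nondeg}, $\mathcal S$ is closed under locally uniform convergence. The convergence is smooth where the limit is positive, so $\Theta$ converges as well. No element of $\mathcal S$ with a zero depends on only one variable, because $u^\alpha/v$ would be a positive constant on each interval of positivity. Put
\[
\Lambda=10(K_0+1),\qquad\theta(y,\lambda)=\Theta(y,\Lambda\lambda).
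\]

\begin{lemma}\label{beta}
There is $\eta_0\in(0,1)$ such that, if $u\in\mathcal S$ on $B_{3\Lambda\lambda}(y)$ and $u(y)\le\eta_0\lambda$, then for every finite measure $\mu$
\[
\beta_\mu^2(y,\lambda)\le C\lambda^{-k}\int_{B_\lambda(y)}\bigl(\theta(z,2\lambda)-\theta(z,\lambda)\bigr)d\mu(z).
\]
\end{lemma}

\begin{proof}
Take $\lambda=1$, and let $G'$ be the part of $G$ over $B_1(y)$. If $\eta_0$ is small, then
\[
\int_{G'}\sum_{i<n}(w_i\cdot\nu)^2t^\alpha\ge c
\]
for all orthonormal $w_1,\dots,w_{n-1}\in\R^n$. Otherwise compactness would give an element of $\mathcal S$ which has a zero and depends on one variable.

Restrict $\mu$ to $B_1(y)$, and let $\bar z$ be its centre of mass. Let $\kappa_1\ge\dots\ge\kappa_n$ be the eigenvalues of $\int(z-\bar z)\otimes(z-\bar z)\,d\mu$, with orthonormal eigenvectors $w_i$. Then $\beta_\mu^2(y,1)=\kappa_{n-1}+\kappa_n\le2\kappa_{n-1}$. At each $X\in G'$,
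\[
\kappa_{n-1}\sum_{i<n}(w_i\cdot\nu)^2\le\int\bigl((\bar z-z)\cdot\nu\bigr)^2d\mu(z)\le\int\bigl((X-z)\cdot\nu\bigr)^2d\mu(z).
\]
Multiply by $t^\alpha$ and integrate over $G'$. Since $G'\subset\BB_\Lambda(z)$ for $z\in B_1(y)$, the lemma follows from \eqref{mono}.
\end{proof}

Call $y_0,\dots,y_k$ \emph{$a$-independent} if each $y_i$, $i\ge1$, has distance at least $a$ from the affine span of its predecessors.

\begin{lemma}\label{pinch}
Given $\eps,\delta>0$, there is $\eta\in(0,\eta_0]$ with the following property. Let $u\in\mathcal S$ on $B_{2\Lambda\lambda}(y)$, and let $y_0,\dots,y_k\in B_\lambda(y)$ be $\eps\lambda$-independent. Suppose that $u\le\eta\lambda$ at $y$ and at each $y_i$, and that
\[
E-\eta\le\theta(y_i,\lambda/2)\le\theta(y_i,\lambda)\le E\qquad\text{for all }i.
\]
Then $\theta(y,\lambda/20)\ge E-\delta$.
\end{lemma}

\begin{proof}
Take $y=0$ and $\lambda=1$. If the lemma fails, compactness gives $u\in\mathcal S$ and affinely independent $y_i\in\overline B_1(0)$ with
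\[
u(0)=u(y_i)=0,\qquad\theta(y_i,\tfrac12)=\theta(y_i,1)=E,\qquad\theta(0,\tfrac1{20})\le E-\delta.
\]
By \eqref{mono}, $\theta(y_i,s)=E$ for all $s\le1$, and $(x-y_i)\cdot Du=u$ almost everywhere in $B_4(0)$. So a blow-up of $u$ at $0$ is invariant in each direction $y_i$. It cannot depend on only one variable, so the $n-1$ vectors $y_i$ are linearly dependent.

Hence $0$ is an affine combination of the $y_i$. This gives $x\cdot Du=u$, and therefore $y_0\cdot Du=0$, in $B_4(0)$. Thus $\theta(0,s)=\theta(y_0,s)=E$ for small $s$, contradicting monotonicity.
\end{proof}

\begin{lemma}\label{cover}
There is $\eta>0$ such that, if $u\in\mathcal S$ on $B_{20\Lambda}(0)$ and $0<r\le1$, then $Z=\{u\le\eta r\}\cap B_1(0)$ can be covered by $Cr^{-k}$ balls of radius $r$.
\end{lemma}

\begin{proof}
We will choose $\eps=\eps(n)\le1/20$ and $\delta=\delta(n,m)$ below; $\eta$ is then given by Lemma \ref{pinch}. Let $\mathcal N(S)$ be the least number of balls of radius $r$ needed to cover $S$. Call $(S,s)$ \emph{$E$-admissible} if
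\[
S\subset Z,\qquad r\le s\le1,\qquad\operatorname{diam}S<s,\qquad\theta(\cdot,8s)\le E\text{ on }S.
\]
Let $N(E)$ be the supremum of $(r/s)^k\mathcal N(S)$ over such pairs. It is finite, and it vanishes for $E<0$. Since $\theta\le C$, it suffices to show that $N(E)\le C(N(E-\eta)+1)$.

Fix an $E$-admissible pair. For $y\in S$ and $\lambda\le s$ put
\[
F(y,\lambda)=\{z\in S\cap B_\lambda(y):\theta(z,\lambda/2)>E-\eta\}.
\]
Call $(y,\lambda)$ \emph{good} if $\lambda\ge r/\eps$ and $F(y,\lambda)$ contains $k+1$ points which are $\eps\lambda$-independent. Let $\lambda(y)$ be the largest of the numbers $2^{-i}s$, $i\ge0$, for which $(y,\lambda(y))$ is not good. Then $\lambda(y)\ge r$. We claim that $S$ is covered by finitely many balls $B_{\lambda_i}(y_i)$, with $\lambda_i=\lambda(y_i)$, such that
\begin{equation}\label{pack}
\sum\lambda_i^k\le C(n)s^k.
\end{equation}

If some $\lambda(y)$ equals $s$, one ball suffices. Otherwise every $(y,2\lambda(y))$ is good. So $\lambda(y)\ge10r$, and Lemma \ref{pinch} gives
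\begin{equation}\label{pinched}
\theta(y,8s)-\theta(y,\lambda(y)/10)\le\delta\qquad\text{for all }y\in S.
\end{equation}
Choose a Vitali subcover, so that the balls $B_{a_i}(y_i)$ with $a_i=\lambda_i/5$ are disjoint. We may assume that there are at least two of them. Put $\mu=\sum a_i^k\delta_{y_i}$. Let $\Xi<\infty$ be the supremum of $R^{-k}\mu(B_R(x))$ over all balls containing at least two of the centres. Only radii $R\le s$ need be considered.

We have $\beta_\mu(y,\ell)=0$ unless $B_\ell(y)$ contains two centres. In that case each $y_i\in B_\ell(y)$ satisfies $\ell\ge a_i/2\ge r$ and $\mu(B_\ell(y_i))\le\Xi(2\ell)^k$. For $\lambda\le4s$, Lemma \ref{beta}, Fubini's theorem and \eqref{pinched} now give
\[
I_\mu(x,\lambda)\le C\,\Xi\sum_{\substack{y_i\in B_{2\lambda}(x)\\ a_i\le2\lambda}}a_i^k\int_{a_i/2}^\lambda\bigl(\theta(y_i,2\ell)-\theta(y_i,\ell)\bigr)\frac{d\ell}\ell\le C\delta\,\Xi^2\lambda^k .
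\]
(If $B_{2\lambda}(x)$ contains fewer than two centres, the left side is zero.)

Suppose $\Xi>2C_*$. Shrink the radii so that $\mu$ is replaced by $\mu'=(2C_*/\Xi)\mu$. Then $I_{\mu'}\le4C\delta C_*^2\lambda^k\le\delta_*\lambda^k$, provided $\delta$ is small. Apply (R1) to the restriction of $\mu'$ to any ball of radius $R\le s$ containing two centres. Taking the supremum gives $2C_*\le C_*$, which is absurd. So $\Xi\le2C_*$, and \eqref{pack} follows.

Now consider one of the balls $B_{\lambda_i}(y_i)$. If $\lambda_i<r/\eps$, it is covered by $C(n)\eps^{-n}$ balls of radius $r$. Otherwise $F(y_i,\lambda_i)$ lies within distance $\eps\lambda_i$ of a $(k-1)$-plane. It therefore splits into $C(n)\eps^{1-k}$ sets which are $E$-admissible at scale $\eps\lambda_i$. The rest of $S\cap B_{\lambda_i}(y_i)$ splits into $C(n)\eps^{-n}$ sets which are $(E-\eta)$-admissible at that scale. Summing over $i$ and using \eqref{pack}, we get
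\[
N(E)\le C(n)\eps N(E)+C(n)\eps^{-n}\bigl(N(E-\eta)+1\bigr).
\]
Choose $\eps$ so that $C(n)\eps\le\frac12$, and absorb the first term.
\end{proof}

For $n=2$, add a dummy variable and take a slice of the resulting cover. This shows that Lemma \ref{cover} holds for all $n\ge2$, with $B_{1/2}(0)$ in place of $B_1(0)$.

\begin{proof}[Proof of Theorem \ref{size}]
Take $y=0$ and $\rho=1$. By Theorem \ref{main}(ii) there is $\eps=e^{-CM}<\frac18$ such that $|Du|\le K_0$ on $\{0<u\le2\eps\}\cap B_{3/4}(0)$. So if $z\in B_{1/2}(0)$ and $u(z)\le\eps$, then $u\in\mathcal S$ on $B_{\eps/K_0}(z)$.

Put $\eps'=\eps/(20\Lambda K_0)$. Cover $\{u\le\eps\}\cap B_{1/2}(0)$ by $C\eps^{-n}$ balls of radius $\eps'/2$ centred in this set. For $r\le\eta\eps'$, apply Lemma \ref{cover} in each of them, rescaled by $\eps'$. It follows that $\{u\le r\}\cap B_{1/2}(0)$ is covered by $C\eps^{-2}r^{2-n}$ balls of radius $r$. For larger $r$ the same bound is trivial. This proves the covering and measure estimates.

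For rectifiability we may assume $n\ge3$. Let $\mu$ be the restriction of $\HH^k$ to the part of $\sing u$ in a small ball. Lemma \ref{cover} gives $\mu(B_\ell(z))\le C\ell^k$ for small $\ell$. By Lemma \ref{beta} and Fubini's theorem,
\[
\int\!\!\int_0^{\ell_0}\beta_\mu^2(z,\ell)\frac{d\ell}\ell\,d\mu(z)\le C\int\theta(z,2\ell_0)\,d\mu(z)<\infty
\]
for small $\ell_0$. So (R2) applies.

Finally, apply interior estimates in balls of radius comparable to $u(x)$. They show that $u|D^2u|$ is bounded on $\{u>0\}$ within each compact subset of the domain. Hence $u^2\in C^{1,1}_{\rm loc}$, and the volume estimate gives the weak $L^2$ bounds. Since $Du$ is locally bounded and $\HH^{n-1}(\sing u)=0$, the pointwise Hessian is also the distributional one.
\end{proof}

\section{Entire Solutions}\label{sec:entire}

\begin{theorem}\label{entire}
Let $u$ be a generalized solution in $\R^n$. Then $u$ is $K_0$-Lipschitz, with $K_0=K_0(n,m)$ as in Lemma \ref{univ}, in each of the following cases:
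\begin{enumerate}
\item[(i)] $\liminf_{R\to\infty}(R\log R)^{-1}\sup_{B_R(0)}u=0$;
\item[(ii)] $m>2$ and $n\le7$.
\end{enumerate}
\end{theorem}

\begin{remark}
The function $u(x_1)$ with $u(0)=1$ and $1+(u')^2=u^{2\alpha}$ which solves \eqref{sme} is entire when $m\le2$, and it has unbounded gradient. So the condition $m>2$ in (ii) is sharp.
\end{remark}

\begin{proof}[Proof of Theorem \ref{entire}]
In case (i), fix $y$ and apply Theorem \ref{main}(ii) with $\rho=R/2$. Along a sequence $R\to\infty$ we have $\rho e^{-CM/\rho}=R^{1-o(1)}\to\infty$, which gives the result.

In case (ii) we have $\alpha>1$. Fix $a\in(1,\alpha)$ and put $3\eps=\min\{\alpha,(\alpha-a)(a+1)\}$. Choose $0<b<\min\{1,a-1\}$ with $b(n+\alpha+2a)\le\eps$, and set $\gamma=b/(2a)$.

Suppose that $|Du|>K_0$ somewhere. By Lemma \ref{univ}, $G$ has a thin point. Iterating Corollary \ref{chain} gives $\sigma$-regular points with $\tau/t\to0$, and hence a $\gamma$-thin point. Iterating again, now with the exponent $\gamma$, we obtain $\sigma$-regular points $p_i=(x^i,t_i)$ with
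\begin{equation}\label{seq}
2t_i\le t_{i+1}\le Ct_i,\qquad|x^i|\le Ct_i,\qquad\tau(p_i)\le Ct_i^\gamma .
\end{equation}
Here and below, $C$ may depend on $u$.

We first claim that
\begin{equation}\label{flat}
t^2q\to0\quad\text{as }|X|\to\infty\text{ in }G\cap\{t\ge|X|^{2\gamma}\}.
\end{equation}
Let $X_j$ be a divergent sequence in this set, and put $R_j=|X_j|$. Passing to a subsequence, $G_j=G/R_j$ converges to a conical limit $V$. By \eqref{seq}, $G_j$ has $\sigma$-regular points in a fixed compact subset of $\Hp$ at which $\tau\le CR_j^{\gamma-1}$. So $\reg V$ has a component $\Sigma$ of multiplicity at least $2$.

By Lemma \ref{vert}, $\overline\Sigma\cap\Hp=\Gamma\times(0,\infty)$. Since $n\le7$, \eqref{dimsing} shows that every ray of this cylinder contains a point of $\Sigma$. Thus $\Gamma$ is a closed, smooth, dilation invariant hypersurface of $\R^n$, and so it is a hyperplane. We may take it to be $\{x_1=0\}$.

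By Lemma \ref{cone}(ii), on compact subsets of $\Hp$ the region above $G_j$ has the form $g_j^-(x',t)<x_1<g_j^+(x',t)$, where $x'=(x_2,\dots,x_n)$ and $g_j^\pm\to0$ smoothly. The Harnack inequality gives $g_j^+-g_j^-\le CR_j^{\gamma-1}$ on compact sets. If $(x,t)\in G_j$ with $|x|<2$ and $t<2$, then $(x,2)$ lies above $G_j$. Therefore
\[
g_j^-(x',2)<x_1<g_j^+(x',2).
\]
The point $X_j/R_j$ has height $s_j\in[R_j^{2\gamma-1},1]$. On $G_j\cap\BB_{s_j/2}(X_j/R_j)$, the oscillation of $x_1$ is consequently at most $CR_j^{\gamma-1}+o(s_j)=o(s_j)$.

Now translate and rescale so that $X_j$ becomes $e$. In $\BB_{1/2}(e)$ any resulting limit is supported in a vertical hyperplane. By the constancy theorem it is a multiple of that hyperplane. The convergence near $e$ is then smooth, which proves \eqref{flat}.

Choose $R\ge1$ so that $t^2q\le\eps$ on $U=G\cap\{|X|>R,\ t>|X|^{2\gamma}\}$. By \eqref{jac},
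\[
L\nu_{n+1}\ge(\alpha-\eps)t^{-2}\nu_{n+1}\qquad\text{on }U.
\]
By \eqref{coord},
\[
t^2Lt^{-a}\le a(a+1-\alpha)t^{-a}\le(\alpha-3\eps)t^{-a},\qquad L|X|^b\le b(n+\alpha)|X|^{b-2}.
\]
Our choice of $b$ therefore ensures that, for every $\kappa>0$, the function $\Psi=(t^{-a}+\kappa)|X|^b$ satisfies $L\Psi\le(\alpha-2\eps)t^{-2}\Psi$. So $\nu_{n+1}/\Psi$ has no local maximum in $U$. It tends to zero at infinity. On $G\setminus U$ it is at most $R^{a-b}$, since there $t^{-a}|X|^b\ge R^{b-a}$. Letting $\kappa\to0$, we conclude that
\[
\nu_{n+1}\le R^{a-b}\,t^{-a}|X|^b\qquad\text{on }G.
\]

Finally, for large $i$, follow the curve $x(t)$ defined by $dx/dt=Du/|Du|^2$ and $x(t_i)=x^i$. Along it $u(x(t))=t$. Choose $C_1\ge1$ with $|x^i|\le C_1t_i$ for all $i$. As long as $|x(t)|\le2C_1t$, the last estimate gives
\[
|dx/dt|\le2\nu_{n+1}\le Ct^{b-a}\le1 .
\]
The condition $|x(t)|\le2C_1t$ therefore persists for all $t\ge t_i$. Since $a-b>1$, the point $x(t)$ converges in $\R^n$ while $u(x(t))\to\infty$. This contradicts the continuity of $u$.
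\end{proof}

\end{document}
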